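\documentclass[letterpaper,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\kf}{\mathfrak k}
\newcommand{\p}{\partial}
\newcommand{\n}{\nabla}
\newcommand{\w}{\omega}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[Monotonicity and Robin domination]{Monotonicity and Robin domination
for the Yang-Mills heat equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 35K58, 53E99; Secondary 70S15, 58J35.}
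\keywords{Yang-Mills heat equation, manifolds with boundary, monotonicity
formula, Robin domination, long time behavior}

\begin{abstract}
Charalambous and Gross obtained pointwise bounds on the magnetic field
$B(t)$ of a solution to the Yang-Mills heat equation over a convex domain in
$\R^3$. At a fixed time their bound grows like $\|B_0\|_2^4$. We prove a bound
that grows like $\|B_0\|_2^2$. It holds for every strong solution, over every
compact 3-manifold with boundary, under Dirichlet, Neumann or Marini boundary
conditions. Examples in a ball show that the exponent $2$ is optimal and that
the bound is sharp up to a logarithm. The proof rests on a monotonicity formula
for dimension three. We also show that over a star-shaped domain the Neumann
and Marini solutions become flat exponentially fast.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Yang-Mills heat equation smooths a gauge potential $A_0$ in a way that
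commutes with gauge transformations. This is the basis of the program of
Charalambous and Gross \cite{CG1,CG2} for regularizing Wilson loop variables in
three dimensions. How fast the regularized variable changes when the loop is
moved is controlled by the supremum of the curvature $B(t)$ of the solution
$A(t)$. One therefore wants to bound $\|B(t)\|_\infty$ by a gauge invariant
measure of the size of $A_0$, and to know how the bound behaves when $A_0$ is
large.

Solutions of finite energy were constructed by R{\aa}de \cite{Ra} over closed
3-manifolds and in \cite{CG1} over compact 3-manifolds with boundary. Pulemotov
\cite{Pu} bounded the curvature in terms of the initial energy when the boundary
is convex. The result closest to ours is \cite[Theorem 2.9]{CG2}. It concerns
smooth solutions over a convex domain in $\R^3$ and gives
\begin{equation}\label{old}
\|B(t)\|_\infty\le 2c_N\|B_0\|_2\,\min(t,\tau)^{-3/4},\qquad
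\tau\asymp\min\{1,(c\|B_0\|_2)^{-4}\}.
\end{equation}
Here $c_N$ depends on the domain and $c$ is the norm of the Lie bracket. Thus
the solution obeys the estimate of the linear heat equation until time $\tau$.
After that time, for large data, the bound is of order $c^3\|B_0\|_2^4$, and the
companion bound on $\|A'(t)\|_\infty$ is of order $c^5\|B_0\|_2^6$. Later work
\cite{G,CG3}, surveyed in \cite{Ch}, lowered the regularity of the initial data
and refined the behavior as $t\downarrow0$. We know of no improvement in the
dependence on the energy.

We will prove in Theorem \ref{main} that, for $0<t\le1$,
\begin{equation}\label{new}
\|B(t)\|_\infty\le C\big(\|B_0\|_2\,t^{-3/4}+c\,\|B_0\|_2^2\,t^{-1/2}\big),
\end{equation}
and that the value of the right side at $t=1$ is a bound for all later times.
The constant depends only on the manifold, which need not be flat or convex. The
exponent for $A'$ drops from $6$ to $3$, and the total energy can be replaced by
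the largest energy in a ball of radius $\sqrt t$. No regularity is assumed
beyond that of a strong solution. As a consequence strong solutions are unique
without the hypothesis of local boundedness, a question left open in
\cite[Remark 2.12]{CG2}. (For convex domains and a slightly stronger notion of
solution, this uniqueness is contained in \cite{G}.)

The bound \eqref{old} is what one gets by allowing all of the energy to gather
in one small ball. Our main point is that the flow does not allow this: at time
$t$, a ball of radius $r\le\sqrt t$ holds at most a fraction $Cr/\sqrt t$ of the
initial energy. Over $\R^3$ the reason is that
\begin{equation}\label{mono0}
(t_*-t)^{-1/2}\int e^{-|x-y|^2/4(t_*-t)}\,|B(t,x)|^2\,dx
\end{equation}
decreases in $t$. Hamilton's monotonicity formula \cite{Ha} has the factor
$(t_*-t)^{+1/2}$ in this dimension, and gives no such information. We derive the
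monotonicity of \eqref{mono0} from the weighted stress-energy identity used by
Waldron \cite[Section 2]{Wal}. Its stationary counterpart is the classical
monotonicity formula for harmonic forms \cite{KW}, applied to the 1-form $*B$
instead of the 2-form $B$. To pass to pointwise bounds we follow the domination
method of \cite{CG2}, with a Robin heat kernel in place of the Neumann one.

The second term in \eqref{new} cannot be dispensed with. In Section
\ref{secex} we construct, for every non-abelian gauge group, solutions in a ball
with
$\|B(t)\|_\infty\ge C^{-1}\|B_0\|_2^2/\log\|B_0\|_2$.
Under Dirichlet conditions this holds for all time. Hence $2$ is the optimal
exponent. We have not been able to close the logarithmic gap between the upper
and the lower bound, and we do not know whether the exponent $3$ for $A'$ is
optimal. In Section \ref{secloops} we identify the long time limit of the Wilson
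loops under Neumann conditions.

\section{Monotonicity and Robin domination}

\begin{notation}\label{not}
$M$ is a compact connected Riemannian 3-manifold with metric $g$, distance $d$,
and smooth, possibly empty, boundary with outer unit normal $\nu$. $K$ is a
compact connected Lie group. Its Lie algebra $\kf$ carries an invariant inner
product, and $c=\sup\{|[\xi,\eta]|:|\xi|,|\eta|\le1\}$. We write $W_1$ for the
$\kf$ valued forms with one weak derivative in $L^2$, and $(\cdot,\cdot)$ for the
$L^2$ inner product. A connection form $A\in W_1$ has curvature
$B=dA+\frac12[A\wedge A]$, covariant derivative $\n^A$, and covariant exterior
derivative $d_A=d+[A\wedge\cdot\,]$ with formal adjoint $d_A^*$.

In this section the constants $C,C_0,C_1$ depend only on $M$, and $C$ may change
from line to line. With $U_r(y)$ the metric ball of radius $r$, put
\[
[v]_r=\sup_{y\in M}\|v\|_{L^2(U_r(y))}.
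\]
A ball of radius $kr$, $k\ge1$, is covered by $Ck^3$ balls of radius $r$. So $r$
may be changed by a bounded factor at the cost of a constant. For the same
reason, if $m$ is a positive measure on $M$ and $0<s\le2$, then
\begin{equation}\label{cover}
\int_Me^{-d(x,y)^2/(C's)}\,dm(x)\le C''\sup_zm(U_{\sqrt s}(z)),
\end{equation}
where $C''$ depends only on $C'$ and $M$.
\end{notation}

\begin{definition}[\cite{CG2}]
A \emph{strong solution} over $[0,T)$, $T\le\infty$, is a continuous map
$A:[0,T)\to W_1$ such that, for each $t\in(0,T)$, $B(t)$ lies in $W_1$, the
derivative $A'(t)$ exists in $L^2$, and
\begin{equation}\label{ymh}
A'(t)=-d_{A(t)}^*B(t).
\end{equation}
It is \emph{locally bounded} if $\|B(t)\|_\infty$ is bounded on each bounded
interval $[a,b)\subset(0,T)$ and $t^{3/4}\|B(t)\|_\infty$ is bounded near $t=0$.
We write $B_0=B(0)$.
\end{definition}

Every solution below is a strong solution satisfying one of the boundary
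conditions
\begin{align*}
&\text{(M)\quad Marini:}&&B(t)_{norm}=0\ \ (t>0),\\
&\text{(D)\quad Dirichlet:}&&A(t)_{tan}=0\ \ (t\ge0),\quad B(t)_{tan}=0\ \ (t>0).
\end{align*}
The Neumann conditions consist of (M) together with $A(t)_{norm}=0$, so they
need no separate treatment. Let $H$ be the space of forms in $W_1$, of all
degrees, with $\w_{norm}=0$ in case (M) and with $\w_{tan}=0$ in case (D).
Smooth forms are dense in $H$. We will use three standard facts, valid for
$A\in W_1$.

\smallskip
(i) If $\alpha,\w\in W_1$, and $\w_{norm}=0$ or $\alpha_{tan}=0$, then
$(d_A\alpha,\w)=(\alpha,d_A^*\w)$.

\smallskip
(ii) The operator $D_A=d_A+d_A^*$ is self-adjoint on $H$. Its graph norm is
equivalent to the $W_1$ norm, uniformly for $A$ in bounded subsets of $W_1$. For
$A=0$ this is the theorem of Gaffney and Friedrichs
\cite[Chapter 5, Section 9]{Ta}. The general case follows by the Kato-Rellich
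theorem, since
$\|\,|A|\,\w\|_2\le\|A\|_6\|\w\|_2^{1/2}\|\w\|_6^{1/2}$ and $W_1\subset L^6$.

\smallskip
(iii) For $p$-forms $\w,\eta\in H$ put
$q_A(\w,\eta)=(d_A\w,d_A\eta)+(d_A^*\w,d_A^*\eta)$. Then
\begin{equation}\label{gaffney}
q_A(\w,\eta)=(\n^A\w,\n^A\eta)+(\mathcal R\w+B\#\w,\eta)
+\int_{\p M}\la\mathcal Q\w,\eta\ra .
\end{equation}
Here $|B\#\w|\le Cc|B||\w|$, and $\mathcal R,\mathcal Q$ are endomorphisms
determined by the curvature of $M$ and of $\p M$. For smooth data this is the
integrated Bochner-Weitzenb\"ock formula (see \cite[Section 4]{CG1}), and it
extends by continuity. We fix $\kappa\ge0$ bounding the norms of $\mathcal R$
and $\mathcal Q$.

\subsection{The energy of a strong solution}

The definition of a strong solution does not assert that $A'$ is integrable in
time. We begin by showing that it is.

\begin{lemma}\label{energy}
The function $\|B(t)\|_2$ is non-increasing and
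$2\int_0^T\|A'\|_2^2\,dt\le\|B_0\|_2^2$. If $t_0<T$ then $A$ is absolutely
continuous from $[0,t_0]$ into $L^2$, $B\in L^2(0,t_0;H)$,
$B'\in L^2(0,t_0;H^*)$, and for 2-forms $\eta\in H$
\begin{equation}\label{Beq}
\la B',\eta\ra=(A',d_A^*\eta)=-q_A(B,\eta).
\end{equation}
\end{lemma}

\begin{proof}
The function $E(t)=\|B(t)\|_2^2$ is continuous. Fix $t>0$ and let
$\delta=A(t-\epsilon)-A(t)$. As $\epsilon\downarrow0$ we have
$\delta=-\epsilon A'(t)+o(\epsilon)$ in $L^2$ and $\delta\to0$ in $W_1$. Hence
\[
|(B(t),[\delta\wedge\delta])|\le Cc\|B(t)\|_6\|\delta\|_2\|\delta\|_3=o(\epsilon).
\]
Since $B(t-\epsilon)-B(t)=d_{A(t)}\delta+\frac12[\delta\wedge\delta]$, fact (i)
gives
\[
E(t-\epsilon)-E(t)\ge2\big(B(t),B(t-\epsilon)-B(t)\big)
=2\epsilon\|A'(t)\|_2^2+o(\epsilon).
\]
So the upper left Dini derivative of $E$ is at most $-2\|A'\|_2^2$ at every
point. Therefore $E$ is non-increasing, and
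$2\int\|A'\|_2^2\le-\int E'\le E(0)$. An everywhere differentiable function with
integrable derivative is absolutely continuous \cite[Theorem 7.21]{Ru}. Applying
this to $(A(t),\alpha)$ for $\alpha\in L^2$, we see that $A$ is the integral of
$A'$.

By the Bianchi identity $D_AB=-A'$, so $B\in L^2(0,t_0;H)$ by (ii). For smooth
$\eta\in H$, fact (i) gives $(B,\eta)=(A,d^*\eta)+\frac12([A\wedge A],\eta)$.
This is absolutely continuous in $t$, with derivative $(A',d_A^*\eta)$. Finally
$|(A',d_A^*\eta)|$ is at most a constant multiple of $\|A'\|_2\|\eta\|_{W_1}$ on
$[0,t_0]$, and the remaining assertions follow.
\end{proof}

\subsection{Domination by the Robin heat kernel}

Let $P_s$ be the semigroup on real valued functions generated by $\Delta+\kappa$
with the Robin condition $\p_\nu u=\kappa u$. Its kernel satisfies
\begin{equation}\label{gauss}
0\le p_s(x,y)\le Cs^{-3/2}e^{-d(x,y)^2/(Cs)},\qquad0<s\le1.
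\end{equation}
Indeed, the corresponding Gaussian bound holds for the Neumann heat kernel of
any smooth compact manifold with boundary, convex or not \cite{Wan}. The ground
state $w$ of the Robin problem is smooth and strictly positive on $M$, by Hopf's
lemma. Up to a factor $e^{\lambda s}$, the semigroup $w^{-1}P_sw$ is the Neumann
semigroup of $(M\times S^1,\,g+w^4d\theta^2)$ acting on functions independent of
$\theta$. Integrating its Gaussian bound over $S^1$ gives \eqref{gauss}. From
\eqref{gauss} and \eqref{cover} we get, for $0<s\le1$ and $1\le p\le q\le\infty$,
\begin{equation}\label{smooth}
\|P_s\|_{p\to q}\le Cs^{-\frac32(\frac1p-\frac1q)},\qquad
\|P_sv\|_\infty\le Cs^{-3/4}[v]_{\sqrt s}.
\end{equation}

The next proposition is a weak form of \cite[Proposition 2.7]{CG2} that needs no
convexity. The use of a Robin condition to absorb the second fundamental form is
familiar from the linear theory; compare \cite{Hs}.

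\begin{proposition}\label{dom}
Let $A$ be a solution and $0\le s<t<T$. Let $\w\in L^2(s,t;H)$ be a $p$-form
with $\w'\in L^2(s,t;H^*)$ such that
\begin{equation}\label{weq}
\la\w',\eta\ra+q_A(\w,\eta)=(h,\eta)\ \text{ for all $p$-forms }\eta\in H,
\qquad|h|\le Cc|B||\w|.
\end{equation}
Then, almost everywhere on $M$,
\begin{equation}\label{duh}
|\w(t)|\le P_{t-s}|\w(s)|
+C_0c\int_s^tP_{t-\sigma}\big(|B(\sigma)||\w(\sigma)|\big)\,d\sigma .
\end{equation}
If $\|B\|_\infty$ is integrable over $(s,t)$ then also
\begin{equation}\label{expdom}
|\w(t)|\le\exp\Big(C_0c\int_s^t\|B\|_\infty\,d\sigma\Big)\,P_{t-s}|\w(s)|.
\end{equation}
\end{proposition}

\begin{proof}
Let $0\le f\in C_c^\infty(M^{int})$ and $\psi(\sigma)=P_{t-\sigma}f$. Then $\psi$
is non-negative and smooth on $[s,t]\times M$. Put
$u=(|\w|^2+\epsilon^2)^{1/2}$ and $\eta=\psi\w/u$, so that $\eta\in L^2(s,t;H)$.
By mollifying in time one obtains the chain rule
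\[
\frac d{d\sigma}(u,\psi)=(u,\psi')+\la\w',\eta\ra.
\]
The equation and boundary condition for $\psi$ give
\[
(u,\psi')=(\n u,\n\psi)-\kappa(u,\psi)-\kappa\int_{\p M}u\psi .
\]
Since $u\n u=\la\n^A\w,\w\ra$, we have $|\n u|\le|\n^A\w|$, and therefore
\[
\la\n^A\w,\n^A\eta\ra=\la\n u,\n\psi\ra
+\frac\psi u\big(|\n^A\w|^2-|\n u|^2\big)\ge\la\n u,\n\psi\ra .
\]
Inserting this into \eqref{gaffney} and \eqref{weq} yields
\[
\la\w',\eta\ra\le-(\n u,\n\psi)+\kappa(u,\psi)+\kappa\int_{\p M}u\psi
+C_0c\,(|B||\w|,\psi).
\]
Add the two contributions, integrate, and let $\epsilon\downarrow0$. For
$s\le t'\le t$ we find
\[
(|\w(t')|,\psi(t'))\le(|\w(s)|,\psi(s))+C_0c\int_s^{t'}(|B||\w|,\psi)\,d\sigma .
\]
Since $f$ is arbitrary, the case $t'=t$ is \eqref{duh}. Gronwall's inequality
gives \eqref{expdom}.
\end{proof}

\begin{corollary}\label{bounded}
$\|B(t)\|_\infty$ is bounded on compact subintervals of $(0,T)$.
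\end{corollary}

\begin{proof}
By Lemma \ref{energy}, \eqref{duh} holds with $\w=B$. Together with
\eqref{smooth} it shows that if $\|B(t)\|_p$ is locally bounded on $(0,T)$, then
so is $\|B(t)\|_q$, provided $q\ge p\ge2$ and $\frac32(\frac2p-\frac1q)<1$. Take
$(p,q)=(2,\frac52),(\frac52,4),(4,\infty)$ in turn.
\end{proof}

\begin{lemma}\label{Aprime}
a$)$ If $A_1,A_2$ are solutions with the same boundary condition, and
$\delta=A_2-A_1$, then for almost every $t$
\begin{equation}\label{diff}
\frac d{dt}\|\delta\|_2^2+2\|B_2-B_1\|_2^2
\le Cc\big(\|B_1\|_\infty+\|B_2\|_\infty\big)\|\delta\|_2^2 .
\end{equation}

b$)$ For any solution, $\w=A'$ satisfies the hypotheses of Proposition \ref{dom}
whenever $0<s<t<T$.
\end{lemma}

\begin{proof}
We have $d_{A_2}\delta=B_2-B_1+\frac12[\delta\wedge\delta]$ and
$d_{A_1}\delta=B_2-B_1-\frac12[\delta\wedge\delta]$. So by (i),
\[
\frac12\frac d{dt}\|\delta\|_2^2=(B_1,d_{A_1}\delta)-(B_2,d_{A_2}\delta)
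=-\|B_2-B_1\|_2^2-\frac12(B_1+B_2,[\delta\wedge\delta]),
\]
which proves a).

For b), apply \eqref{diff} to $A$ and $A(\cdot+\epsilon)$, starting from a
positive time, and divide by $\epsilon^2$. Corollary \ref{bounded} and Gronwall's
inequality show that $A'\in L^\infty_{loc}((0,T);L^2)$ and
$B'\in L^2_{loc}((0,T);L^2)$. For almost every $t$, \eqref{Beq} now reads
$(A',d_A^*\eta)=(B',\eta)$ for all 2-forms $\eta\in H$. For a smooth 0-form
$\xi\in H$, fact (i) gives
\[
(A',d_A\xi)=-(B,d_Ad_A\xi)=-(B,[B,\xi])=0.
\]
Hence $A'$ lies in the domain of the adjoint of $D_A$. By (ii), $A'\in H$,
$d_AA'=B'$ and $d_A^*A'=0$, and $A'\in L^2_{loc}((0,T);H)$.

For a smooth 1-form $\eta\in H$ we have $(A',\eta)=-(B,d_A\eta)$ at every $t>0$.
The right side is absolutely continuous, with derivative
\[
-(B',d_A\eta)-(B,[A'\wedge\eta])=-q_A(A',\eta)-(B,[A'\wedge\eta]).
\]
This is \eqref{weq}. It also shows that $A''\in L^2_{loc}((0,T);H^*)$ and that
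$A'$ agrees everywhere with its representative that is continuous into $L^2$.
\end{proof}

\subsection{A monotonicity formula}

The stress-energy tensor of $B$ is
\[
S(X,Y)=\la\iota_XB,\iota_YB\ra-\tfrac12|B|^2g(X,Y).
\]
In dimension three it can be written as
\begin{equation}\label{theta}
S=\tfrac12|B|^2g-\Theta,\qquad\Theta(X,Y)=\la(*B)(X),(*B)(Y)\ra .
\end{equation}
The tensor $\Theta$ does not depend on the local orientation. It is non-negative
and has trace $|B|^2$. A colon will denote the contraction of 2-tensors. In the
next lemma the upper signs refer to (M) and the lower signs to (D).

\begin{lemma}\label{stress}
For a smooth vector field $X$ and $0<t<T$,
\begin{equation}\label{poho}
(A',\iota_XB)=-\int_MS:\n X\mp\frac12\int_{\p M}|B|^2\la X,\nu\ra .
\end{equation}
For a smooth function $\phi(t,x)$ and almost every $t$,
\begin{equation}\label{weighted}
\frac d{dt}\int_M\phi|B|^2+2\int_M\phi|A'|^2
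=\int_M\Theta:\mathcal L\phi\pm\int_{\p M}|B|^2\p_\nu\phi ,
\end{equation}
where $\mathcal L\phi=(\p_t\phi+\Delta\phi)\,g-2\n^2\phi$.
\end{lemma}

\begin{proof}
The components of $S$ have integrable first derivatives, because $B(t)\in W_1$.
In an orthonormal frame $A'_k=\sum_i\n^A_iB_{ik}$, and the Bianchi identity gives
$\sum_{i,k}\la B_{ik},\n^A_iB_{jk}\ra=\frac12\n_j|B|^2$. Hence
$(\operatorname{div}S)(X)=\la A',\iota_XB\ra$. On $\p M$ we have $\iota_\nu B=0$
in case (M) and $(*B)(\nu)=0$ in case (D). So
$S(X,\nu)=\mp\frac12|B|^2\la X,\nu\ra$, and \eqref{poho} follows from the
divergence theorem.

By Lemma \ref{energy} and the identity
$d_A^*(\phi B)=-\phi A'-\iota_{\n\phi}B$,
\[
\frac d{dt}\int_M\phi|B|^2=\int_M\p_t\phi\,|B|^2-2\int_M\phi|A'|^2
-2(A',\iota_{\n\phi}B).
\]
Now use \eqref{poho} with $X=\n\phi$, and then \eqref{theta}.
\end{proof}

In $\R^3$ let $\tau=t_*-t$ and $G(\tau,z)=\tau^{-1/2}e^{-|z|^2/4\tau}$. Then
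\[
\p_tG+\Delta G=-\frac G\tau,\qquad
\p_i\p_jG=\Big(-\frac{\delta_{ij}}{2\tau}+\frac{z_iz_j}{4\tau^2}\Big)G,
\]
and consequently
\begin{equation}\label{LG}
\mathcal LG=-\frac{z\otimes z}{2\tau^2}\,G\le0 .
\end{equation}
So if $M\subset\R^3$ is convex, $y\in M$, and (M) holds, then both terms on the
right of \eqref{weighted} are non-positive for $\phi=G(\tau,x-y)$, and
\eqref{mono0} is exactly monotone. In general we remove the boundary term by
adding a reflected copy of $G$, as is done for free boundary problems in
\cite{GJ}.

\begin{lemma}\label{weights}
For each $y\in M$ there is a smooth function $\phi_y(\tau,x)\ge0$, defined for
$0<\tau\le2$, such that $\p_\nu\phi_y=0$ on $\p M$ and, with $\tau=t_*-t$,
\begin{gather*}
\phi_y\ge C^{-1}\tau^{-1/2}\ \text{ on }U_{\sqrt\tau/C}(y),\qquad
\phi_y\le C\tau^{-1/2}e^{-d(x,y)^2/(C\tau)},\\
\mathcal L\phi_y\le C\tau^{-1}e^{-d(x,y)^2/(C\tau)}\,g .
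\end{gather*}
\end{lemma}

\begin{proof}
By compactness there is an $r_0>0$ such that each $y$ has a chart with the
following properties. Its image is $\{|x-y|<r_0\}$ if $y$ is far from $\p M$,
and $\{|x-y|<r_0,\ x^3\ge0\}$ otherwise. In the second case $x^3$ is the distance
to $\p M$ and $\p_3=-\nu$ on $\p M$. Further $g_{ij}(y)=\delta_{ij}$, and
$g_{ij}$, $g^{ij}$ and their first derivatives are bounded independently of $y$.
Near the boundary such a chart is obtained from Fermi coordinates by a linear
change of $x^1,x^2$.

Let $\zeta\ge0$ be a radial cutoff function, supported in $\{|z|<r_0\}$ and equal
to one near $0$. With $y^*=(y^1,y^2,-y^3)$ put
\[
\phi_y=\zeta(x-y)G(\tau,x-y)+\zeta(x-y^*)G(\tau,x-y^*),
\]
omitting the second term in an interior chart. When $x^3\ge0$ we have
$|x-y^*|\ge|x-y|$. Hence $\phi_y$ is supported in the chart and satisfies the
first two inequalities. In a boundary chart it is even in $x^3$, so
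$\p_\nu\phi_y=0$.

Let $z$ denote either $x-y$ or $x-y^*$. In both cases
$|g_{ij}-\delta_{ij}|\le C|z|$. So $\mathcal L(\zeta G)$ differs from $\zeta$
times the Euclidean expression \eqref{LG} by a tensor of norm at most
\[
C\big(|z||\p_\tau G|+|z||\p^2G|+|\p G|+G\big)\le C\tau^{-1}e^{-|z|^2/8\tau}.
\]
Since \eqref{LG} is non-positive, the third inequality follows.
\end{proof}

\begin{proposition}\label{morrey}
Define
\begin{equation}\label{Lambda}
\Lambda(t)=t^{-1/2}[B_0]_{\sqrt t}^2 .
\end{equation}
If $0<t<T$, $r>0$ and $t+r^2\le2$, then
\begin{equation}\label{mor1}
[B(t)]_r^2\le Cr\,\Lambda(t+r^2).
\end{equation}
If also $r^2\le t$, then
\begin{equation}\label{mor2}
\sup_y\int_{t-r^2}^t\int_{U_r(y)}|A'|^2\,dx\,ds\le Cr\,\Lambda(t+r^2).
\end{equation}
\end{proposition}

\begin{proof}
Put $t_*=t+r^2$, $\tau(s)=t_*-s$, and
$m(s)=\tau(s)^{-1/2}[B(s)]^2_{\sqrt{\tau(s)}}$ for $0\le s\le t$. This function
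is bounded and $m(0)=\Lambda(t_*)$. Integrate \eqref{weighted} with
$\phi=\phi_y$. Since $\Theta\ge0$, Lemma \ref{weights} and \eqref{cover} give
\begin{equation}\label{gron}
\int_M\phi_y|B(s)|^2+2\int_0^s\!\!\int_M\phi_y|A'|^2
\le Cm(0)+C\int_0^s\tau(\sigma)^{-1/2}m(\sigma)\,d\sigma .
\end{equation}
The supremum over $y$ of the first term is at least $m(s)/C$. Moreover
$\int_0^t\tau^{-1/2}d\sigma\le2\sqrt2$. Gronwall's inequality therefore gives
$m(s)\le Cm(0)$, which at $s=t$ is \eqref{mor1}. The right side of \eqref{gron}
is then at most $Cm(0)$. On $[t-r^2,t]\times U_{r/C}(y)$ we have
$\phi_y\ge(Cr)^{-1}$, and \eqref{mor2} follows by covering.
\end{proof}

\subsection{Pointwise bounds on solutions}

\begin{theorem}\label{main}
Let $M$ be a compact connected Riemannian 3-manifold with smooth boundary. There
is a constant $C$, depending only on $M$, with the following property. Let $A$
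be a strong solution over $[0,T)$ satisfying Dirichlet, Neumann or Marini
boundary conditions. Let $0<t<T$, $t\le1$, and let $\Lambda=\Lambda(t)$ be given
by \eqref{Lambda}. Then
\begin{align}
[B(t)]_r^2&\le C\Lambda r\qquad(0<r\le\sqrt t),\label{T1}\\
\|B(t)\|_\infty&\le C\big(\Lambda^{1/2}t^{-1/2}+c\Lambda\big),\label{T2}\\
\|A'(t)\|_\infty&\le C\big(\Lambda^{1/2}t^{-1}+c^2\Lambda^{3/2}\big).\label{T3}
\end{align}
Consequently, for all $t\in(0,T)$, with $\hat t=\min(t,1)$,
\begin{align}
\|B(t)\|_\infty&\le C\big(\|B_0\|_2\,\hat t^{-3/4}
+c\,\|B_0\|_2^2\,\hat t^{-1/2}\big),\label{T4}\\
\|A'(t)\|_\infty&\le C\big(\|B_0\|_2\,\hat t^{-5/4}
+c^2\|B_0\|_2^3\,\hat t^{-3/4}\big).\label{T5}
\end{align}
\end{theorem}

\begin{proof}
By covering, $\Lambda(t')\le C\Lambda$ for $t/4\le t'\le2t$. So \eqref{mor1}
gives
\[
[B(\sigma)]_r^2\le C\Lambda r\qquad(t/4\le\sigma\le t,\ \ r^2\le t),
\]
which contains \eqref{T1}. By \eqref{smooth},
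\begin{equation}\label{key}
\big\|P_s|B(\sigma)|\big\|_\infty\le C_1\Lambda^{1/2}s^{-1/2}
\qquad(t/4\le\sigma\le t,\ \ 0<s\le t).
\end{equation}
Define
\[
\tau=\min\big\{t/4,\ (2\pi C_0C_1c)^{-2}\Lambda^{-1}\big\},
\]
the second entry being infinite if $c\Lambda=0$. For $t_0\in[t/4,t-\tau]$ let
\[
\beta=\sup_{0<s\le\tau}s^{1/2}\|B(t_0+s)\|_\infty .
\]
This is finite by Corollary \ref{bounded}. Apply \eqref{duh} to $\w=B$ on
$[t_0,t_0+s]$. Estimate one factor of $|B|$ by its supremum and the other by
\eqref{key}. We obtain
\begin{align*}
s^{1/2}\|B(t_0+s)\|_\infty
&\le C_1\Lambda^{1/2}+C_0C_1c\,\Lambda^{1/2}\beta\,s^{1/2}
\int_0^s(s-\sigma)^{-1/2}\sigma^{-1/2}\,d\sigma\\
&\le C_1\Lambda^{1/2}+\pi C_0C_1c\,(\Lambda\tau)^{1/2}\beta
\ \le\ C_1\Lambda^{1/2}+\beta/2 .
\end{align*}
Hence $\beta\le2C_1\Lambda^{1/2}$. Choosing $t_0=\sigma-\tau$ we find
\begin{equation}\label{Bsup}
\|B(\sigma)\|_\infty\le2C_1(\Lambda/\tau)^{1/2}\qquad(t/2\le\sigma\le t).
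\end{equation}
Since $\tau^{-1}\le C(t^{-1}+c^2\Lambda)$, this proves \eqref{T2}.

By \eqref{Bsup} and the choice of $\tau$, $c\int_{t-\tau}^t\|B\|_\infty\le C$.
Lemma \ref{Aprime} and \eqref{expdom} then give
$|A'(t)|\le CP_{t-s}|A'(s)|$ for $t-\tau\le s\le t-\tau/2$. Square this, use
\eqref{gauss} and the Schwarz inequality, and average over $s$. For almost every
$x$,
\[
|A'(t,x)|^2\le C\tau^{-5/2}\int_{t-\tau}^t\int_M
e^{-d(x,y)^2/(C\tau)}|A'(s,y)|^2\,dy\,ds\le C\Lambda\tau^{-2}.
\]
In the last step we used \eqref{cover}, and \eqref{mor2} with $r=\sqrt\tau$. This
proves \eqref{T3}.

For $t\le1$, \eqref{T4} and \eqref{T5} follow from
$\Lambda\le t^{-1/2}\|B_0\|_2^2$. For $t>1$, move the origin of time to $t-1$ and
use $\|B(t-1)\|_2\le\|B_0\|_2$.
\end{proof}

The remaining assertions of \cite[Theorem 2.9]{CG2} extend to this setting as
well.

\begin{corollary}\label{unique}
Every strong solution satisfying {\rm (M)} or {\rm (D)} is locally bounded. Two
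strong solutions with the same boundary condition and the same initial value
coincide. Moreover, for $t\le1$,
\begin{equation}\label{T6}
\|A'(t)\|_\infty\le Ct^{-3/4}\exp\big(Cc^2\|B_0\|_2^2\,t^{1/2}\big)
\liminf_{s\downarrow0}\|A'(s)\|_2 ,
\end{equation}
and if $T=\infty$ then $\|A'(t)\|_\infty\to0$ as $t\to\infty$.
\end{corollary}

\begin{proof}
Local boundedness is immediate from \eqref{T4}. The same inequality gives
\[
c\int_0^t\|B\|_\infty\,ds\le C\big(1+c^2\|B_0\|_2^2\,t^{1/2}\big)\qquad(t\le1).
\]
Uniqueness now follows from \eqref{diff} by Gronwall's inequality, as in
\cite{CG1}, and \eqref{T6} follows from \eqref{expdom} and \eqref{smooth}. For
$t\ge2$, \eqref{T4} and \eqref{expdom} bound $\|A'(t)\|_\infty$ by a fixed
multiple of $\int_{t-1}^{t-1/2}\|A'(s)\|_2\,ds$. This tends to zero by Lemma
\ref{energy}.
\end{proof}

\begin{remark}
The local form of the theorem gives a bound in terms of a scale invariant norm,
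with no smallness condition. If $r[B_0]_r^2\le N$ for all $r\le1$, then
$\Lambda(t)\le N/t$. So $t\|B(t)\|_\infty\le C(N^{1/2}+cN)$ for all $t\le1$.
\end{remark}

\section{Long time behavior}

For an abelian group only the first term in \eqref{T4} is present. We will show
that the second term describes a real effect. A non-abelian field can hold a
large current in a thin tube, and under Dirichlet conditions it can do so
forever. Under Neumann or Marini conditions in a star-shaped domain, on the other
hand, the field must eventually die out.

We use the existence theorem of \cite[Section 2]{CG1}. It states that if
$A_0\in W_1$ and $(A_0)_{norm}=0$, respectively $(A_0)_{tan}=0$, then there is a
strong solution over $[0,\infty)$ with initial value $A_0$ satisfying Neumann,
respectively Dirichlet, boundary conditions.

\subsection{Magnetic field of a trapped current}\label{secex}

\begin{theorem}\label{sharp}
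Let $M$ be the closed unit ball in $\R^3$ and let $K$ be non-abelian. For each of
the three boundary conditions there is a family of solutions, with smooth initial
data supported in the interior of $M$, such that $\|B_0\|_2\to\infty$ and the
following hold with $C$ independent of the solution.

1$)$ $\Lambda(t)\le C\|B_0\|_2^2$ for $0<t\le1$.

2$)$ The inequality
\begin{equation}\label{lower}
\|B(t)\|_\infty\ge\frac{\|B_0\|_2^2}{C\log\|B_0\|_2}
\end{equation}
holds for all $t>0$ in the Dirichlet case, and for
$0<t\le(\log\|B_0\|_2)^{-2}$ in the Neumann and Marini cases.

3$)$ In the Dirichlet case, if $r\in(0,1)$ is fixed and $\|B_0\|_2$ is large
enough, then $[B(t)]_r^2\ge C^{-1}r\|B_0\|_2^2$ for all $t\ge1$.
\end{theorem}

It follows that no estimate
$\|B(t)\|_\infty\le Ct^{-\beta}(1+\|B_0\|_2)^\theta$, $0<t\le1$, can hold with
$\theta<2$, for any $\beta$ and any of the boundary conditions. By 1) and 2) the
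second term of \eqref{T2} is sharp up to one logarithm. By 3) the estimate
\eqref{T1} is sharp up to a constant.

The proof uses the usual axially symmetric ansatz (see e.g.\ \cite{Ma}). The
symmetry protects a magnetic flux. We choose initial data that carry this flux
with nearly the least possible energy, so that the field cannot spread out
without gaining energy.

\begin{proof}
The equation involves only the Lie algebra, and $\kf$ contains a copy of
$\mathfrak{so}(3)$. We may therefore take $K=SO(3)$ and $\kf=\R^3$, with the
cross product and the standard basis $e_1,e_2,e_3$. A Neumann solution is a
Marini solution, so two cases suffice.

Let $(\rho,\varphi,z)$ be cylindrical coordinates and put
\[
\Pi_\epsilon=\{(\rho,z):\rho>\epsilon,\ \rho^2+z^2<(1-\epsilon)^2\},
\qquad\Pi=\Pi_0.
\]
Integrals over subsets of $\Pi$ are with respect to $d\rho\,dz$. Let $h=1$ in the
Dirichlet case and $h=1-\rho^2-z^2$ in the Neumann case. With
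$\mu=\int_{-1}^1h(0,z)^2dz$ we have
\begin{equation}\label{logint}
\int_{\Pi\cap\{\rho>\epsilon\}}\frac{h^2}\rho=\mu\log\frac1\epsilon+O(1),\qquad
\int_{\Pi_\epsilon}\frac{h^2}\rho=\mu\log\frac1\epsilon+O(1).
\end{equation}
The family is indexed by a small number $\ell>0$. Write $L=\mu\log(1/\ell)$.

\smallskip
\emph{Step 1. The initial data.}
Choose $\zeta\in C_c^\infty(\Pi_\ell)$ with $0\le\zeta\le1$ and $\zeta=1$ on
$\Pi_{2\ell}$. Let
\[
f_0=I\,\zeta h/\rho,\qquad a_0=\Big(\int_0^\rho f_0(\rho',z)\,d\rho'\Big)dz,
\]
where the current $I\in[1/\ell,2/\ell]$ is chosen so that
$\int_\Pi f_0\in2\pi\mathbb Z$. Then $da_0=f_0\,d\rho\wedge dz$. Outside
$\overline{\Pi_\ell}$ we can therefore write $a_0=d\chi$, where $\chi$ takes
values in $\R/2\pi\mathbb Z$ and vanishes for $\rho<\ell$. Choose a smooth
function $u$ with $u=0$ on $\Pi_{2\ell/3}$, $u=1$ outside $\Pi_{\ell/3}$, and
$|\n u|\le C/\ell$. Put $\psi=u\exp(-\chi e_1)e_3$. This takes values in the span
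of $e_2,e_3$. The connection $a_0e_1+\psi\,d\varphi$ has curvature
\[
f_0e_1\,d\rho\wedge dz+\big(\exp(-\chi e_1)e_3\big)\,du\wedge d\varphi .
\]
Let $O_\varphi=\exp(\varphi e_3)$. The gauge transform of this connection by
$O_\varphi^{-1}$ is
\[
A_0=a_0\,O_\varphi e_1+(O_\varphi\psi-e_3)\,d\varphi .
\]
It vanishes for $\rho<\ell/3$, so it is smooth on $M$, and it is flat near
$\p M$. The support of $\n u$ has area $O(\ell)$ and lies in $\{\rho\ge\ell/3\}$.
Hence $\int_\Pi|\n u|^2/\rho\le C\ell^{-2}\le CI^2$, and \eqref{logint} gives
\begin{equation}\label{E0}
\frac{\|B_0\|_2^2}{2\pi}=\int_\Pi\Big(f_0^2\rho+\frac{|\n u|^2}\rho\Big)
=I^2(L+O(1)),\qquad\int_\Pi f_0h=I(L+O(1)).
\end{equation}
In particular $\|B_0\|_2^2\asymp I^2L$ and $\log\|B_0\|_2\asymp L$. Also
$|B_0|\le CI/\rho$, and $B_0=0$ for $\rho<\ell/3$. So $[B_0]_r^2\le CrI^2L$,
which proves 1).

\smallskip
\emph{Step 2. The solution and its symmetry.}
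A collar of $\p M$ is simply connected and $\pi_2(SO(3))=0$. So there is a smooth
$k:M\to SO(3)$ such that the gauge transform $A_0^k$ vanishes near $\p M$. The
solution asserted in the theorem is the Neumann or Dirichlet solution with
initial value $A_0^k$. Let $A(t)$ be its gauge transform by $k^{-1}$. Then
$A(0)=A_0$, and $|B|$ and $|A'|$ are unchanged. In the Neumann case $A$ satisfies
(M). In the Dirichlet case $(A(t)-A_0)_{tan}=0$ and $B(t)_{tan}=0$. By Corollary
\ref{unique} these conditions determine $A$.

The form $A_0$ is invariant under $\varphi\mapsto\varphi+\theta$ combined with
the constant gauge transformation $O_\theta$. It is also invariant under
$\varphi\mapsto-\varphi$ combined with $\exp(\pi e_1)$. These symmetries preserve
the equation and the boundary conditions just listed, so $A(t)$ is invariant too.
This forces
\[
A_\rho=a_\rho(t,\rho,z)\,O_\varphi e_1,\qquad A_z=a_z(t,\rho,z)\,O_\varphi e_1
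\]
with real valued $a_\rho,a_z$. Thus $B_{\rho z}=f\,O_\varphi e_1$, where
$f=\p_\rho a_z-\p_za_\rho$. By Lemma \ref{energy} and \eqref{E0},
\begin{equation}\label{fE}
|f(t)|\le\|B(t)\|_\infty,\qquad\int_\Pi f(t)^2\rho\le I^2(L+C).
\end{equation}

\smallskip
\emph{Step 3. The flux.}
Let $\Psi(t)=\int_\Pi f(t)h$. Put $\delta=A(t)-A_0$ and
$\alpha=a_\rho d\rho+a_zdz-a_0$. We claim that
\begin{equation}\label{flux}
\Psi(t)-\Psi(0)=\int_\Pi h\,d\alpha=-\int_\Pi dh\wedge\alpha .
\end{equation}
The circular part of $\p\Pi$ contributes no boundary term, since there either
$h=0$ or $\alpha_{tan}=0$. To treat the axis, note that the Cartesian component
$\delta_z=\alpha_zO_\varphi e_1$ lies in $W_1(M)$. Its angular derivative has
length $|\alpha_z|/\rho$, so $\int_\Pi\alpha_z^2/\rho<\infty$. If we cut off $h$
in $\epsilon<\rho<2\epsilon$, the derivative of the cutoff contributes at most
\[
\frac C\epsilon\int_{\epsilon<\rho<2\epsilon}|\alpha_z|
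\le C\Big(\int_{\rho<2\epsilon}\frac{\alpha_z^2}\rho\Big)^{1/2},
\]
which tends to zero. The other terms converge, because $f$ is bounded and
$\int_\Pi|\alpha|\le C\|\delta\|_3$. This proves \eqref{flux}.

In the Dirichlet case $dh=0$, so $\Psi$ is constant. In the Neumann case split
$\Pi$ at $\rho=\ell^3$ and use H\"older's inequality on each part:
\[
|\Psi(t)-\Psi(0)|\le C\int_\Pi|\alpha|
\le CL^{1/2}\|\delta\|_2+C\ell\,\|\delta\|_3 .
\]
By Lemma \ref{energy}, $\|\delta\|_2\le t^{1/2}\|B_0\|_2\le Ct^{1/2}IL^{1/2}$.
For $s\le1$, \eqref{T5} gives $\|A'(s)\|_\infty\le C\|B_0\|_2^3s^{-5/4}$.
Therefore, for $t\le1$,
\begin{align*}
\|\delta\|_3&\le\int_0^1\|A'\|_2^{2/3}\|A'\|_\infty^{1/3}\,ds\\
&\le C\|B_0\|_2\Big(\int_0^1\|A'\|_2^2\,ds\Big)^{1/3}
\Big(\int_0^1s^{-5/8}\,ds\Big)^{2/3}\le C\|B_0\|_2^{5/3}\le CI^2 .
\end{align*}
So $|\Psi(t)-\Psi(0)|\le CI(t^{1/2}L+1)$. In both cases, for the times specified
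in 2), we conclude from \eqref{E0} that
\begin{equation}\label{Psilow}
\Psi(t)\ge I(L-C).
\end{equation}

\smallskip
\emph{Step 4. Concentration.}
Let $\lambda>1$ and $\lambda\ell<1$. Where $\rho>\lambda\ell$ use
$fh\le f^2\rho/(2I)+Ih^2/(2\rho)$, and elsewhere use
$|fh|\le\|B(t)\|_\infty$. By \eqref{fE} and \eqref{logint},
\[
\Psi(t)\le2\lambda\ell\,\|B(t)\|_\infty
+I\Big(L+C-\frac\mu2\log\lambda\Big),
\]
with $C$ independent of $\lambda$. Compare this with \eqref{Psilow} and fix
$\lambda$ large, independently of $\ell$. We obtain
$2\lambda\ell\|B(t)\|_\infty\ge I$. Hence $\|B(t)\|_\infty\ge I^2/C$, which is
\eqref{lower}.

For 3), let $t\ge1$, so that $\|B(t)\|_\infty\le CI^2L$ by \eqref{T4}. Split
$\Pi$ at $\rho=\ell^2$ and at $\rho=r$. The Schwarz inequality gives
\[
I(L-C)\le CL+CL^{1/2}\Big(\int_{\rho<r}f^2\rho\Big)^{1/2}
+CIL^{1/2}\Big(1+\log\frac1r\Big)^{1/2}.
\]
If $\ell$ is small enough, depending on $r$, then
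$\int_{\rho<r}f^2\rho\ge I^2L/C$. The tube $M\cap\{\rho<r\}$ is covered by $C/r$
balls of radius $r$, and 3) follows.
\end{proof}

\begin{remark}
The power of $t$ in the second term of \eqref{T4} is also correct. The formulas
of Step 1 define $A_0$ on all of $\R^3$, and it is flat outside the unit ball.
Run the proof in a ball of radius $R\ge1$, using $h=1-\rho^2-z^2$ on $\Pi$ for
every boundary condition. By scaling, \eqref{T5} holds there for $t\le1$ with a
constant independent of $R$. At $t=L^{-2}$ the proof gives
\[
t\|B(t)\|_\infty\ge C^{-1}X/(\log X)^2,\qquad X=t^{1/2}\|B_0\|_2^2\asymp I^2 .
\]
Both sides are scale invariant. Shrinking back to the unit ball, we obtain this
inequality at any prescribed time $t\le L^{-2}$. In the same variables
\eqref{T4} reads $t\|B(t)\|_\infty\le C(X^{1/2}+cX)$.
\end{remark}

\subsection{Convergence on loops}\label{secloops}

It is shown in \cite[Theorem 3.8]{CG2} that, over a convex domain, the parallel
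transports around loops converge along a subsequence of times after suitable
gauge transformations. Under Neumann conditions no subsequence is needed and the
limit is trivial. The reason is a Pohozaev type inequality contained in
\eqref{poho}.

\begin{theorem}\label{flat}
Let $M\subset\R^3$ be star-shaped with respect to a point $x_1$, and let
$R=\max_M|x-x_1|$. Let $A$ be a strong solution over $[0,\infty)$ with Neumann or
Marini boundary conditions. Then
\begin{equation}\label{decay}
\|B(t)\|_2\le e^{-t/4R^2}\|B_0\|_2 ,
\end{equation}
and there is a constant $C'$, depending only on $M$, $K$ and $\|B_0\|_2$, such
that
\begin{equation}\label{decay2}
\|B(t)\|_\infty+\|A'(t)\|_\infty\le C'e^{-t/4R^2}\qquad(t\ge1).
\end{equation}
In particular $A(t)-A(1)$ converges in $L^\infty$ as $t\to\infty$.

Suppose further that $M$ is convex and that Neumann conditions hold. Then, for
$t\ge1$ and every piecewise $C^1$ loop $\gamma$ in $M^{int}$, the parallel
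transport around $\gamma$, computed in any gauge in which $A(t)$ is smooth, lies
within $C'\operatorname{Length}(\gamma)\,e^{-t/4R^2}$ of the identity.
\end{theorem}

\begin{proof}
Take $X=x-x_1$ in \eqref{poho}. Then $S:\n X=\frac12|B|^2$, and
$\la X,\nu\ra\ge0$ on $\p M$. Hence
\[
\tfrac12\|B\|_2^2\le-(A',\iota_XB)\le R\|A'\|_2\|B\|_2 .
\]
By \eqref{weighted} with $\phi=1$,
\[
\frac d{dt}\|B\|_2^2=-2\|A'\|_2^2\le-\frac1{2R^2}\|B\|_2^2 .
\]
This proves \eqref{decay}. Applying \eqref{T4} and \eqref{T5} with the origin of
time at $t-1$ gives \eqref{decay2}.

In the convex Neumann case a smooth gauge exists at each $t>0$
\cite[Lemma 3.10]{CG2}. By \cite[Lemma 3.11]{CG2}, the derivative of the parallel
transport around a loop, in the direction of a variation $v$ that fixes the base
point, has norm at most $\|B(t)\|_\infty\sup|v|$ times the length of the loop.
Contract $\gamma$ linearly to its base point, integrate this bound, and use
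\eqref{decay2}.
\end{proof}

Theorem \ref{sharp} shows that \eqref{decay} fails under Dirichlet conditions for
every non-abelian group, already in a ball.

\end{document}
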